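# Revisiting Reads-From Partial-Order Reduction

Claude

*Autonomous unpublished manuscript*

**Abstract:**

A stateless model checker explores one run from each class of equivalent runs of a concurrent program. Reads-from equivalence identifies two runs when every read takes its value from the same write in both. Under sequential consistency, its classes can be explored in polynomial time per class when the number of threads is fixed. Whether this is possible in general has been open.

We first show that it is not, unless P=NP. No model checker can run in time polynomial in the size $n$ of the program and the number $N$ of its classes. This holds for programs without any blocking operation, with four variables, five values, and only two threads that read. Next, assuming the exponential time hypothesis, we show that $k$ threads require time $(n+N)^{\Omega(k)}$, which matches the known algorithms up to a constant factor in the exponent. Finally, we show that the hardness depends on branching. The classes of a straight-line program can be enumerated in time $n^{O(1)}N^3$ and polynomial space, although deciding whether a given class exists is NP-complete for these programs.

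## 1 Introduction

The cost of stateless model checking is the number of explored classes of runs times the work spent on each of them. Much recent research lowers the first factor by replacing Mazurkiewicz trace equivalence with something coarser. The main example is *reads-from equivalence*, which records the write observed by each read and forgets the order of writes. It can have exponentially fewer classes than trace equivalence [6].

The second factor is less well understood. Chalupa et al. [6] achieved polynomial time per reads-from class for programs with an acyclic communication graph. Abdulla et al. [2] asked for an algorithm that, under sequential consistency, explores every class exactly once and spends polynomial time on each. Their algorithm meets the first requirement. It meets the second for a fixed number of threads, and on all their benchmarks. To our knowledge, it has remained open whether some algorithm meets it on all programs.

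The known algorithms call a *consistency test*, which asks if a proposed reads-from map is realized by some run. This test is NP-complete [8], but that does not answer the question. A model checker might avoid the test. Moreover, it is allowed time proportional to the number of classes, and programs on which the test is hard might always have many classes. We will see that the latter does happen for straight-line programs.

Herbreteau, Larroze-Jardiné, Point and Walukiewicz [11] overcame a similar difficulty for stateful reduction modulo trace equivalence. They hide a satisfiability problem in a system whose *optimal* reduction is small when the formula is unsatisfiable. This defeats every algorithm whose running time is measured against the optimum. We carry this idea over to the reads-from question. Their construction cannot be reused, since it relies on blocking and has exponentially many classes of runs even for unsatisfiable formulas. We need programs that never block and that make exponentially many choices, none of which is visible to a read.

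Let $n$ be the size of a program and $N$ the number of its reads-from classes. The paper makes three contributions:

- A negative answer to the question. Error reachability is NP-hard for programs with $N\le n^5$. So if P≠NP, no model checker, optimal or not, works in time polynomial in $n+N$ (Theorem 7). Four variables, five values and two reading threads suffice. With one reading thread, the classes can be enumerated with polynomial delay (Proposition 21).
- A tight bound in the number $k$ of threads. Under the exponential time hypothesis (ETH), time $(n+N)^{\Omega(k)}$ is necessary (Theorem 8).
- An algorithm enumerating the classes of a straight-line program, with any number of threads, in time $n^{O(1)}N^3$ and polynomial space (Theorem 19). It adapts the other idea of [11], a lexicographic search with sleep sets guarded by an oracle.

## 2 Overview of the paper

Our programs consist of loop-free threads that read and write shared variables. A thread may branch on a value it reads, but it never waits. Consider three threads with one instruction each: two writes $w_1,w_2$ to a variable $x$, and a read $r$ of $x$. No two of the six runs are trace equivalent. There are only three reads-from classes, as $r$ sees $w_1$, $w_2$, or the initial value. In particular, the runs $w_1w_2r$ and $w_2rw_1$ are equivalent: a write that nobody observes can be placed in several positions. The lower bound exploits this freedom, and the algorithm has to control it.

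In Section 5, we give a simple enumeration algorithm for straight-line programs that uses the consistency test as an oracle.

Sections 6 and 7 prove the lower bounds. Two threads execute short code fragments that we call *gates*. Each gate is labeled with a variable, and other threads can write this variable unnoticed only while the gate is being executed. The order of the gates spells a word, but it leaves no mark on the reads-from map. Every other thread only writes, and it can finish unnoticed exactly when its own word is a subsequence of the word of gates. The two reading threads stop as soon as they notice anything, which keeps the number of classes polynomial. Reaching the error then amounts to finding a common supersequence.

Sections 8 and 9 implement the oracle for straight-line programs. We build a run from its end, and branch only on whether to place a read now or to let it sleep until a write to its variable is placed. A read that has slept can be moved past the write that woke it. In our example, moving $r$ in this way turns $rw_1w_2$ into $w_1rw_2$. Such a move changes what this read sees and nothing else. As a result, every branch of the search can be recovered from two reads-from classes of the program, and there are at most $N^2$ branches.

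## 3 Related work

Optimal exploration modulo trace equivalence was introduced in [1], and achieved with polynomial memory in [15]. Reads-from equivalence was introduced to stateless model checking in [6]. The algorithm of [2] spends time $n^{O(k)}$ per class. Bui et al. [5] treat TSO and PSO. Agarwal et al. [3] consider the coarser reads-value-from equivalence, and obtain time $k^d n^{O(k)}\beta$ for $d$ variables and $\beta$ classes.

The existing lower bounds concern other problems. The consistency test is NP-complete [8] and W[1]-hard in the number of threads [17]; see [7, 10] for other parameters. Zhang et al. [21] show that counting reads-from classes is #P-hard. None of these results excludes a running time polynomial in $N$. Bouajjani et al. [4] show that, for serializable transactions, no algorithm in their class of swapping-based algorithms is optimal and free of fruitless explorations. That result concerns one family of algorithms.

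The closest work is [11] and its conference version [12], where the lower bound is stated for acyclic programs with await instructions. These papers measure the running time against the smallest reduced transition system modulo trace equivalence. They do not consider reads-from classes.

Several of our tools are standard. Refuting output-polynomial enumeration through hard instances with few solutions goes back to Lawler, Lenstra and Rinnooy Kan [16]. Using a write and a later read to keep other writes out of an interval is usual in hardness proofs for consistency [8]. Common supersequence problems over a fixed alphabet are known to be NP-hard [19] and W[1]-hard [18]; we give a direct proof for the variant we need. Backtracking with an extension test is classical [20], as are sleep sets [9] and lexicographic representatives [14]. Our test $\mathit{Wake}$ is a backward version of the $\mathit{IFS}$ oracle of [11], whose authors note that their oracle can be computed greedily for non-blocking straight-line programs. The moves of reads in Lemma 18 resemble the race reversals of [1], but serve here for counting.

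## 4 Read/write programs

**Definition 1.** A *program* $\mathcal P$ consists of a finite set of variables with initial values, a finite set of values, and $k$ *threads*. A thread is a rooted acyclic graph whose nodes are of three kinds:

- a *write* $q:=c$ of a value $c$ to a variable $q$, with one outgoing edge;
- a *read* of a variable $q$, with one outgoing edge for each value;
- a *final* node, with no outgoing edge. Some final nodes are marked as *errors*.

The *size* $n$ of $\mathcal P$ is the total number of nodes and edges. The program is *straight-line* if, for every node, all its outgoing edges lead to the same node.

The semantics is sequential consistency. In each step, some thread that is not in a final node executes its current instruction on the shared memory. A *run* is a sequence of steps from the initial state. It is *full* if all threads end in final nodes. Since nothing blocks, every run extends to a full one.

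An *event* is a step of a run, identified by its thread and its position among the steps of that thread. The *source* of a read event is the last earlier write event on the same variable, or $\bot$ if there is none. We write $\mathit{rf}(\sigma)$ for the map sending the reads of a run $\sigma$ to their sources.

**Definition 2.** Two full runs are *reads-from equivalent* if every thread follows the same path in both, and every read has the same source in both. We write $N(\mathcal P)$, or just $N$, for the number of equivalence classes.

Threads are deterministic. So, by induction along a full run $\sigma$, the map $\mathit{rf}(\sigma)$ determines the paths of the threads, and hence the class of $\sigma$.

## 5 Enumeration with a consistency oracle

In a straight-line program, all full runs have the same events. They are exactly the interleavings of the threads. We fix a linear order on these events.

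**Definition 3.** A *source map* is a partial function $f$ sending reads to writes on the same variable, or to $\bot$. A full run $\sigma$ *realizes* $f$ if $\mathit{rf}(\sigma)$ extends $f$. The oracle $\mathit{Cons}(f)$ returns such a run, or fails if there is none.

**Listing 1: Enumerating the classes of a straight-line program**

```
procedure Enumerate(f):                 // initially f is empty
  if f is defined on all reads
    output Cons(f)
  else
    let r be the smallest read outside dom(f)
    forall s in {writes to the variable of r} ∪ {⊥}
      if Cons(f ∪ {r ↦ s}) succeeds
        Enumerate(f ∪ {r ↦ s})
```

**Lemma 4.** *The algorithm in Listing 1 outputs exactly one run from each class. It makes at most $(n+1)^2N$ calls to $\mathit{Cons}$.*

*Proof.* The arguments of $\mathit{Enumerate}$ are exactly the restrictions of the $N$ maps $\mathit{rf}(\sigma)$ to initial segments of the order on reads, and each occurs once. There are at most $(n+1)N$ of them. Each leads to at most $n+1$ calls to the oracle. ∎

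Deciding whether $\mathit{Cons}(f)$ succeeds is NP-complete [8]. We return to this oracle in Section 8. Before that, we show that once threads can branch, no method avoids the difficulty.

## 6 A supersequence problem is NP-hard

For words $u,w$, we write $u\sqsubseteq w$ if $u$ is a subsequence of $w$. An *$L$-shuffle* is an interleaving of the words $(xz)^L$ and $y^L$. We consider the problem of finding an $L$-shuffle that contains some given words as subsequences. The parameter $d$ below trades the number of words for their length.

**Proposition 5.** *Let $\varphi$ be a 3-CNF formula, let $D$ be the number of its variables plus the number of its clauses, and let $d\ge1$. One can construct a number $L=O(D\cdot6^{\lceil D/d\rceil})$ and $K=2d+5$ words $u_1,\dots,u_K$ over $\{x,y,z\}$, each of length at most $3L$, such that $\varphi$ is satisfiable if and only if some $L$-shuffle contains all of them. The construction takes time polynomial in $L$ and $d$.*

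*Proof.* **Vectors.** We start with the textbook reduction to subset sum. Take one position for each variable and each clause. For each literal, take the 0/1 vector with ones at its variable and at the clauses containing it. For each clause, take two vectors with a single one, at this clause. The target has 1 at every variable and 3 at every clause. Some subset of these $p=2D$ vectors sums to the target exactly when $\varphi$ is satisfiable.

Split the positions into $d$ groups of size at most $\lceil D/d\rceil$, and read each group as a number in base 6. At every position the sum of all vectors is at most 5, so there are no carries. We obtain $a_1,\dots,a_p,t\in\mathbb N^d$ such that $\varphi$ is satisfiable if and only if

$$\sum_{i=1}^p c_ia_i=t\quad\text{for some }c_1,\dots,c_p\in\{0,1\}.\tag{1}$$

Put $\bar a=\sum_i a_i$, $H=2\cdot6^{\lceil D/d\rceil}$, and $L=(p+1)H$. For every coordinate $e$ we have $t[e]\le\bar a[e]\le H/2$.

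**Rounds.** The first word is $(yz)^L$. An $L$-shuffle $w$ contains it if and only if $w$ is a concatenation of $L$ *rounds*, each equal to $R_1=xyz$ or $R_0=yxz$. From now on, let $w=R_{b_1}\cdots R_{b_L}$. We group the rounds into $p+1$ *blocks* of $H$ consecutive rounds.

The other words are concatenations of *units*, namely $z$, $R_0$, $R_1$, $S_0=yxyz$, and $S_1=xyxz$. Consider the leftmost embedding of such a word into $w$ followed by infinitely many arbitrary rounds. The word is a subsequence of $w$ if and only if this embedding uses at most $L$ rounds. Every unit ends with $z$, so it consumes a whole number of rounds. For a unit starting at round $j$, inspection gives:

- $z$ consumes one round.
- $R_c$ consumes one round if $b_j=c$, and two rounds otherwise.
- $S_c$ consumes at least two rounds. It consumes exactly two unless $(b_j,b_{j+1})=(1-c,c)$.

**Constant blocks.** For $c\in\{0,1\}$, take the two words

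$$S_c^{L/2}\qquad\text{and}\qquad\big(z\,S_c^{H/2-1}\,z\big)^{p+1}.$$

Each needs at least $L$ rounds, so it is contained in $w$ only if every unit consumes as few rounds as possible. Hence the two words of the first kind are both contained in $w$ exactly when $b_j=b_{j+1}$ for all odd $j$. The two words of the second kind say the same for all even $j$ that are not the last round of a block. Thus $w$ contains these four words if and only if the bits $b_j$ are constant on each block. Assume this, and let $c_i$ be the bit of block $i$.

**Sums.** For every coordinate $e$, put $\beta_{e,0}=t[e]$ and $\beta_{e,1}=\bar a[e]-t[e]$. For $c\in\{0,1\}$, take the word

$$C_{e,c}=\Big(\prod_{i=1}^pR_c^{\,a_i[e]}\,z^{H-a_i[e]}\Big)\,z^{H-\beta_{e,c}}.$$

Let $\lambda_i$ be the sum of $a_j[e]$ over all $j\le i$ with $c_j\ne c$. We claim that the first $i$ factors of the product consume $iH+\lambda_i$ rounds. By induction, factor $i$ starts after $(i-1)H+\lambda_{i-1}$ rounds. Its units $R_c$ consume at most $2a_i[e]$ rounds, and $\lambda_{i-1}+2a_i[e]\le2\bar a[e]\le H$. So all of them lie in block $i$. Each consumes one round if $c_i=c$ and two otherwise, which proves the claim.

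The whole word therefore consumes $L+\lambda_p-\beta_{e,c}$ rounds. For $c=0$, it is contained in $w$ if and only if $\sum_ic_ia_i[e]\le t[e]$. For $c=1$, the condition is $\sum_ic_ia_i[e]\ge t[e]$. So some $L$-shuffle contains all $1+4+2d$ words if and only if (1) holds. ∎

## 7 Reads-from reduction is NP-hard

To cover all algorithms at once, we ask very little of a model checker. It need not be optimal or stateless, and it need not produce any runs.

**Definition 6.** An *output-polynomial model checker* is an algorithm that decides whether some run of a given program reaches an error node, in time polynomial in $n+N$.

An algorithm that explores all reads-from classes in polynomial time per class gives an output-polynomial model checker.

**Theorem 7.** *Error reachability is NP-hard for programs with four variables, five values, only two threads containing reads, and $N\le n^5$. Hence, if P≠NP, there is no output-polynomial model checker.*

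For the second theorem we use ETH in the form given by the sparsification lemma [13]: for some $\gamma>0$, satisfiability of 3-CNF formulas cannot be decided in time $O(2^{\gamma D})$, where $D$ is the number of variables plus the number of clauses.

**Theorem 8.** *Assume ETH. There are $\delta>0$ and $k_0$ such that, for every $k\ge k_0$, error reachability for programs with $k$ threads cannot be decided in time $O((n+N)^{\delta k})$. This holds already for the programs described in Theorem 7.*

Both theorems come from one construction. Fix $L\ge1$ and words $u_1,\dots,u_K$ over $\{x,y,z\}$, and put $M=L+1$. The program $\mathcal P$ has variables $x,y,z$ with initial value 1, and a variable $m$ with initial value 0. The values are $0,\dots,4$.

The instruction `check q=c` reads $q$. If the value is $c$, the check *passes* and the thread continues. Otherwise the thread moves to a final node that is not an error. The program has two reading threads $A,B$, and *writers* $W_1,\dots,W_K$. Exponents denote repetition of code.

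```
gate(i,q) =  m:=i; check q=1; q:=1; check m=i
stage     =  gate(1,z)^M; check m=4; check x=1; check y=1; check z=1

A   :  (gate(1,x); gate(1,z))^L; check m=3; stage^K; error
B   :  gate(2,y)^L; m:=3
W_j :  for each letter q of u_j z^(jM), in order:  q:=0; m:=0
       then m:=4
```

We call the last write of $W_j$ its *signal*. In a run, we identify a gate with the interval from its first to its last instruction. The suffix $z^{jM}$ lets $A$ know whose signal it reads, even though all signals have the same value.

**Lemma 9.** *If some $L$-shuffle $w$ contains all the words $u_j$, then the error is reachable.*

*Proof.* Fix an embedding of each $u_j$ into $w$. Execute the first $2L$ gates of $A$ and the $L$ gates of $B$ one after another, in the order given by $w$. When a gate on $q$ is matched with a letter of $u_j$, let $W_j$ execute `q:=0` between `check q=1` and `q:=1`, and `m:=0` just after the gate. Then let $B$ write 3, and let $A$ read it.

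In stage $i$, use each of the $M$ gates in the same way for all writers $W_j$ with $j\ge i$. After this, $W_i$ has only its signal left. It executes the signal, and $A$ performs the four remaining checks of the stage.

No writer writes $m$ inside a gate, and $x=y=z=1$ holds outside gates. So all checks pass. ∎

**Lemma 10.** *Suppose that in some run, $A$ passes all checks up to the end of stage $j$. Then there is an $L$-shuffle $w$ such that, for all $i\le j$, we have $u_i\sqsubseteq w$ and the source of `check m=4` in stage $i$ is the signal of $W_i$.*

*Proof.* Cut the run at the end of stage $j$. Only $B$ writes 3, so $B$ has passed all its checks and terminated before $A$ executes `check m=3`. Thus all checks in the cut run pass, and every gate that is started is completed.

Only $A$ writes 1 to $m$, and only $B$ writes 2, in both cases at the start of a gate. Hence no other write to $m$ falls inside a gate, or the last check of this gate would fail. In particular, the gates are pairwise disjoint. Their variables spell a word $wz^{jM}$, where $w$ is an $L$-shuffle. The gates before `check m=4` of stage $i$ spell $wz^{iM}$.

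Consider a write `q:=0`, with $q\in\{x,y,z\}$, that occurs before `check m=4` of stage $i$. Take the first later access to $q$ by $A$ or $B$. It exists, because stage $i$ ends by checking $x$, $y$ and $z$. It is not a check, since such a check would read 0. So it is the write `q:=1` of some gate. The instruction `check q=1` of this gate is an earlier access by $A$ or $B$, so it precedes `q:=0`. Therefore `q:=0` lies inside a gate on $q$, and this gate is one of those spelling $wz^{iM}$.

We finish by induction on $i$. The source of `check m=4` in stage $i$ is the signal of some $W_h$. All writes of $W_h$ to $x,y,z$ precede this check. Any two of them are separated by a write to $m$, so they lie in different gates. This gives

$$u_hz^{hM}\sqsubseteq wz^{iM}.$$

Counting the letters $z$, we get $hM\le L+iM$, and so $h\le i$. If $h<i$, then by induction the signal of $W_h$ was read in stage $h$. It was then overwritten by the next gate of $A$, so it cannot be read again. Hence $h=i$. Canceling $z^{iM}$ on both sides gives $u_i\sqsubseteq w$. ∎

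The next lemma shows that the choice of the shuffle does not create new classes.

**Lemma 11.** *$N(\mathcal P)\le n^5$.*

*Proof.* Only $A$ and $B$ read. The source of a passing check is determined by its position in the code in each of the following cases:

- For `check m=i` in a gate, it is the first write of this gate.
- For `check m=3`, it is the last write of $B$.
- For `check q=1`, note that only one thread writes 1 to $q$, namely $A$ for $x,z$ and $B$ for $y$. The source is the latest earlier write of this thread to $q$, or $\bot$ if there is none. If the check belongs to the same thread, its position determines this write. When $A$ checks $y$, thread $B$ has terminated, so the source is the last write of $B$ to $y$.
- For `check m=4` in a stage that $A$ completes, the source is given by Lemma 10.

A class is thus determined by five items. Two of them are the failing check of $B$, if any, and its source. Two more are the same data for $A$. The fifth is the source of `check m=4` in a stage that $A$ does not complete, if this check is executed. Each item has at most $n$ possible values. ∎

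**Proof of Theorem 7.** Given $\varphi$, apply Proposition 5 with $d=D$, and build $\mathcal P$ from the resulting words. Its size is $O(K^2L)$, which is polynomial in $D$. By Lemmas 9 and 10, the error is reachable if and only if $\varphi$ is satisfiable. By Lemma 11, an output-polynomial model checker decides this in time polynomial in $D$. ∎

**Proof of Theorem 8.** Choose $\delta>0$ with $6^{15\delta}<2^\gamma$. Let $k\ge23$ be fixed, and put $d=\lfloor(k-7)/2\rfloor$. Then $d\ge8$ and $k\le2d+8\le3d$.

Given $\varphi$, apply Proposition 5 with this $d$ and build $\mathcal P$. It has $2d+7$ threads, and we add an empty thread if needed to have exactly $k$. As $k$ is fixed, $n=O(D\cdot6^{D/d})$. The construction takes time $O(n^c)$ for an absolute constant $c$. Choose $k_0\ge23$ with $5\delta k_0\ge c$.

For $k\ge k_0$, an algorithm running in time $O((n+N)^{\delta k})$ would, by Lemma 11, decide satisfiability of $\varphi$ in total time

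$$O(n^{5\delta k})\le D^{O(1)}\cdot6^{5\delta kD/d}\le D^{O(1)}\cdot6^{15\delta D}=O(2^{\gamma D}).$$

This contradicts ETH. ∎

**Remark 12.** An equivalence coarser than reads-from has at most $N$ classes. So both theorems also hold with $N$ replaced by the number of reads-value-from classes, or of classes of any other coarser equivalence. In particular, under ETH the exponent $O(k)$ in the algorithms of [2, 3] cannot be improved to $o(k)$.

**Remark 13.** Under TSO or PSO, a full fence after every write leaves exactly the sequentially consistent behaviors. Both theorems therefore hold for these models with fences. They also hold for sessions of serializable transactions, by making every access a separate transaction.

## 8 Lex-first search for the $\mathit{Cons}$ oracle

The only branching in the programs of Section 7 is that a thread stops after an unexpected value. In this section and the next, we show that without branching the lower bound fails. Fix a straight-line program and a source map $f$.

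We build a run from right to left. A *suffix* is a sequence $v$ of events such that $uv$ is a full run for some $u$. We call $u$ a *completion* of $v$. An event $e$ outside $v$ is *available* at $v$ if all later events of its thread are in $v$. In this case $ev$ is again a suffix.

**Definition 14.** A read $r\in\mathrm{dom}(f)$ is *pending* in $v$ if $r$ is in $v$ and $f(r)$ is not. This includes the case $f(r)=\bot$. An available write $w$ to a variable $q$ is *safe* at $v$ if the set of pending reads of $q$ is exactly $f^{-1}(w)$.

A *sleep set* at $v$ is a set $Z$ of available reads. A completion $u$ *wakes* $Z$ if every $r\in Z$ is followed in $u$ by a write to the variable of $r$. The test $\mathit{Wake}(v,Z)$ holds if some completion of $v$ wakes $Z$.

For a write $w$, let $Z-w$ be the set $Z$ without the reads of the variable of $w$. Observe that $\mathit{Wake}$ does not mention $f$. This makes it easy to compute.

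**Lemma 15.** *$\mathit{Wake}(v,Z)$ can be decided in polynomial time, and a witnessing completion can be found.*

*Proof.* As long as possible, prepend an available event that is not in the current sleep set. After prepending a write $w$, replace the sleep set $Z'$ by $Z'-w$. If all events get placed, we have a completion that wakes $Z$.

Conversely, suppose that $u$ wakes $Z$ but the procedure gets stuck. Let $e$ be the last event of $u$ that has not been placed. It is available, so it must be a read that is still in the sleep set. But a write to its variable follows it in $u$. This write has been placed, and has removed $e$ from the sleep set, a contradiction. ∎

Listing 2 implements $\mathit{Cons}(f)$ as $\mathit{Search}(\varepsilon,\emptyset)$. Safe writes are placed without any branching. Reads are tried in the fixed order, and a read that has been tried is put to sleep.

**Listing 2: Backward lex-first search with sleep sets**

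```
function Search(v,Z):
  if v contains all events
    return v
  if some write is safe at v
    let w be the smallest such write
    return Search(wv, Z − w)
  Sl := Z
  forall reads r available at v and not in Z, in increasing order
    if Wake(rv, Sl) and Search(rv, Sl) returns a run
      return this run
    Sl := Sl ∪ {r}
  fail
```

**Lemma 16.** *Let $u$ be a completion of $v$ that wakes $Z$. Let $e$ be available at $v$, and let $u'$ be $u$ with $e$ deleted. Then $u'$ is a completion of $ev$. Moreover:*

1. *If $e$ is a write, then $u'$ wakes $Z-e$. If in addition $e$ is safe and $uv$ realizes $f$, then $u'ev$ realizes $f$.*
2. *If $e$ is a read not followed in $u$ by a write to its variable, then $u'$ wakes $Z$, and $\mathit{rf}(u'ev)=\mathit{rf}(uv)$.*

*Proof.* Since $e$ is available, no event of its thread follows it in $u$. So $u'ev$ is a full run. The second item and the first sentence of the first item are immediate from the definitions.

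It remains to consider a safe write $e$ to a variable $q$, assuming that $uv$ realizes $f$. Reads of other variables are not affected by the move. Take a read $r\in\mathrm{dom}(f)$ of $q$.

- If $r$ is in $u$, then $f(r)\ne e$, because $f^{-1}(e)$ is contained in $v$. So $e$ is not the source of $r$, and moving $e$ to the end of $u$ leaves this source unchanged.
- If $r$ is in $v$ and is not pending, its source is in $v$ and does not change.
- If $r$ is pending, then $f(r)=e$. So no write to $q$ precedes $r$ in $v$, and $e$ is still its source. ∎

**Lemma 17.** *$\mathit{Search}(\varepsilon,\emptyset)$ returns a run realizing $f$ if one exists, and fails otherwise.*

*Proof.* Suppose a run is returned, and take a read $r\in\mathrm{dom}(f)$ of a variable $q$. A write $w$ is placed only after all of $f^{-1}(w)$. So $r$ is pending from the moment it is placed until $f(r)$ is placed. By safety, the first write to $q$ placed after $r$ is $f(r)$. If there is no such write, then $f(r)=\bot$. In both cases the source of $r$ is $f(r)$.

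For the converse, we show that $\mathit{Search}(v,Z)$ succeeds whenever some completion $u$ of $v$ wakes $Z$ and $uv$ realizes $f$. We use induction on the length of $u$, the empty case being clear. If some write is safe, we apply Lemma 16(1).

Suppose no write is safe. The last event $e$ of $u$ is available, and we claim that it is a read. Assume it is a write to $q$. Every pending read of $q$ has its source outside $v$, so this source is $e$. Conversely, every read in $f^{-1}(e)$ comes after $e$, so it is in $v$ and is pending. Thus $e$ is safe, a contradiction.

Hence some available read is not followed in $u$ by a write to its variable. Let $r$ be the smallest one. As $u$ wakes $Z$, we have $r\notin Z$. Unless the loop succeeds earlier, it reaches $r$, with $Sl$ consisting of $Z$ and some available reads smaller than $r$. By the choice of $r$, the completion $u$ wakes $Sl$. By Lemma 16(2), $\mathit{Wake}(rv,Sl)$ holds, and the induction hypothesis applies to $\mathit{Search}(rv,Sl)$. ∎

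## 9 An output-polynomial algorithm

The search of Listing 2 can take exponential time. We show that it does so only if the program has exponentially many classes. The classes that pay for the search need not agree with $f$.

**Lemma 18.** *For every source map $f$, the execution of $\mathit{Search}(\varepsilon,\emptyset)$ makes at most $(n+1)N^2$ calls to $\mathit{Search}$.*

*Proof.* The calls form a tree, in which the depth of a call is the length of its suffix. It is enough to show that there are at most $N^2$ calls at each depth.

Every call $(v,Z)$ satisfies $\mathit{Wake}(v,Z)$. This is clear at the root. It is tested when a read is placed, and preserved by Lemma 16(1) when a write is placed. For each call $\nu=(v,Z)$, fix a completion $u$ that wakes $Z$, and put $\sigma_\nu=uv$.

**A map associated with a call.** Say that a read $r$ is *marked* for $\nu$ if it belongs to the sleep set of some call on the path from the root to $\nu$, including $\nu$. Let $v_r$ be the suffix of the deepest such call. It is a suffix of $\sigma_\nu$. Let $g_\nu(r)$ be the last write to the variable of $r$ that occurs in $\sigma_\nu$ before $v_r$.

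This write exists and comes after $r$ in $\sigma_\nu$. If the deepest call is $\nu$ itself, this holds because $u$ wakes $Z$. Otherwise $r$ leaves the sleep set in the next call on the path. That happens only when a write to its variable is placed. This write is $g_\nu(r)$, and $r$ has not yet been placed at that point.

Since $r$ is available at $v_r$, all later events of its thread lie in $v_r$. So in $\sigma_\nu$, the write $g_\nu(r)$ lies after $r$ and before all later events of the thread of $r$.

**The map is determined by two classes.** Obtain $\sigma'_\nu$ from $\sigma_\nu$ by moving every marked read $r$ to just after $g_\nu(r)$. Reads sent to the same place are ordered arbitrarily. Each marked read moves to the right, but stays before the original position of the next event of its thread. So the order within every thread is preserved. As the program is straight-line, $\sigma'_\nu$ is a full run.

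No write has moved, so an unmarked read has the same source in both runs. A marked read $r$ has source $g_\nu(r)$ in $\sigma'_\nu$. It has a different source in $\sigma_\nu$, where it precedes $g_\nu(r)$. Therefore $g_\nu$ is the restriction of $\mathit{rf}(\sigma'_\nu)$ to the reads on which $\mathit{rf}(\sigma_\nu)$ and $\mathit{rf}(\sigma'_\nu)$ differ. It follows that there are at most $N^2$ different maps $g_\nu$.

**The map determines the call.** Take distinct calls $\nu,\nu'$ at the same depth, and let $(v_0,Z_0)$ be their deepest common ancestor. It has at least two children, so it executes the loop over reads. Say that the path to $\nu$ continues with $r$ and the path to $\nu'$ with $r'$, where $r<r'$.

The read $r$ is in the sleep set of the child with suffix $r'v_0$. So $r$ is marked for $\nu'$, and $g_{\nu'}(r)$ is not in $v_0$.

On the path to $\nu$, the read $r$ is not in $Z_0$. It is in no later sleep set either, since it has been placed. So either $r$ is not marked for $\nu$, or it left the sleep set for the last time when some write of $v_0$ was placed. In the latter case $g_\nu(r)$ is in $v_0$. In both cases $g_\nu\ne g_{\nu'}$. ∎

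**Theorem 19.** *Given a straight-line program, the algorithm from Listing 1, with the oracle from Listing 2, outputs exactly one run from each reads-from class. It works in time $n^{O(1)}N^3$ and in space polynomial in $n$.*

*Proof.* Correctness follows from Lemmas 4 and 17. There are at most $(n+1)^2N$ calls to the oracle. By Lemma 18, each of them makes at most $(n+1)N^2$ calls to $\mathit{Search}$. By Lemma 15, each such call takes polynomial time apart from its recursive calls. Both recursions have depth at most $n+1$, and nothing is stored outside their stacks. ∎

**Remark 20.** Values play no role in Theorem 19. It also applies when threads compute the values they write from the values they have read, as long as the sequence of accesses of each thread is fixed. Assertions about values can then be evaluated once for each class.

The same search shows that two reading threads are necessary in Theorem 7.

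**Proposition 21.** *If only one thread of a program contains reads, its reads-from classes can be enumerated with polynomial delay and in polynomial space. This thread may branch arbitrarily.*

*Proof.* The other threads are straight-line. We choose the sources of the reads one at a time, in the order in which they are executed. Suppose $f$ gives the sources of the first $i$ reads in some run. Then $f$ determines the path of the reading thread up to its next read $r$, or up to a final node. In the latter case, $f$ determines one class. We output the run found for the last choice, extended to a full run.

In the former case, let $\mathcal P'$ be the straight-line program formed by this path, ending with $r$, and by all the other threads. A source $s$ is possible for $r$ if and only if $f\cup\{r\mapsto s\}$ is realized in $\mathcal P'$. In one direction, a run of $\mathcal P'$ realizing this map is a run of the original program. In the other, we take a full run of the original program and delete the events of the reading thread after $r$.

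In $\mathcal P'$, at most one read is available at any suffix. So the tree of calls of $\mathit{Search}$ is a path, and each test takes polynomial time. Every accepted choice extends to a full run. Hence the tree of choices has no dead ends, and its depth is at most $n$. ∎

## 10 Conclusions

Unless P=NP, polynomial time per reads-from class cannot be achieved under sequential consistency. Under ETH, the exponent of the known algorithms has the right order of growth in the number of threads. The proof needs no locks or await instructions. It rests on the information that reads-from equivalence discards, since the placement of unobserved writes can encode a hard search within a single class.

The NP-completeness of the consistency test is not enough to explain this. Straight-line programs have an NP-complete test too, but there a long search always reveals many classes. The lower bound needs threads that can stop after an unexpected value, and so prevent these classes from arising.

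Two questions remain. Our algorithm for straight-line programs is cubic in $N$, and we do not know whether linear dependence on $N$, or polynomial delay, is possible. We also do not know the complexity when one thread branches and the other threads are straight-line but may read. The proof of Lemma 18 does not extend directly to this case, because the runs it constructs may send the branching thread along another path.
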